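\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\leak}{\mathrm{leak}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Which Distributions Can Be Sampled from Data,\\ and Which Can Be Identity-Tested?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
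Gay, He, Kocurek, and O'Donnell showed that two tasks are easy for mixtures of few distributions satisfying \emph{approximate tensorization of entropy} (ATE): sampling by Glauber dynamics from a data-based initialization, and identity-testing with coordinate conditional access. We characterize, up to polynomial factors, the distributions on $\Sigma^n$ for which each task is possible. Our main results are these:
\begin{enumerate}
\item For sampling, the mixture assumption is necessary. Glauber dynamics mixes in polynomial time from polynomially many samples if and only if the target is, outside a small remainder, a mixture of polynomially many distributions with polynomial ATE constants. The same condition characterizes testability when conditional queries are made only at sampled points, as in earlier testers.
\item For testing, no mixing assumption is needed. \emph{Every} $\eta$-balanced distribution can be identity-tested with $O(n^2/(\eta\eps^2))$ queries, and on the hypercube this is optimal in all three parameters. The tester is efficient whenever the reference distribution can be sampled and its single-site conditionals computed.
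\item For an arbitrary reference distribution, the query complexity of testing is determined, up to polynomial factors, by covering numbers in an explicit shortest-path metric.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Approximate Tensorization of Entropy}
Let $\Sigma$ be an alphabet of size $q\ge2$, and put $h=n\log_2q$. The \emph{line} $\ell(x,i)$ consists of the $q$ points of $\Sigma^n$ that agree with $x$ outside coordinate $i$. We write $\mu|_S$ for $\mu$ conditioned on $S$. Sums over $\ell$ run over the lines of positive mass in all $n$ directions, and logarithms are natural unless marked.

\begin{definition}
A distribution $\mu$ satisfies \emph{$c^*$-ATE}, where $c^*\ge1$, if every $f:\Sigma^n\to\mathbb R_{\ge0}$ has
\[
\Ent_\mu[f]\le c^*\calL_\mu[f],\qquad\text{where}\quad \calL_\mu[f]=\sum_\ell\mu(\ell)\,\Ent_{\mu|_\ell}[f].
\]
It is \emph{$\eta$-balanced} if it has full support and $\mu(x\mid\ell)\ge\eta$ whenever $x\in\ell$.
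\end{definition}

Balance is a purely local condition. Every bounded-degree Ising model with bounded couplings and fields is $\Omega(1)$-balanced. ATE is a global condition, and it typically fails at low temperature. It underlies algorithms for the following two tasks.

\paragraph{Sampling.} Glauber dynamics for $\mu$ resamples each coordinate from its conditional law at rate $1$. Let $P_t$ be its semigroup. A \emph{data-based initialization} starts the chain from the empirical distribution $\widehat\mu_m$ of $m$ independent samples from $\mu$, and the goal is for $\widehat\mu_mP_t$ to be close to $\mu$. Gay, He, Kocurek, and O'Donnell~\cite{GHKO} proved that if $\mu$ is a mixture of $k$ ATE distributions, then $O(k/\eps)$ samples and a short run give KL error $\eps$.

\paragraph{Identity-Testing.} An \emph{$\eps$-tester} for $\mu$ has access to an arbitrary unknown distribution $\pi$. With probability at least $2/3$, it must accept if $\pi=\mu$ and reject if $\TV(\pi,\mu)\ge\eps$. In the model of Blanca, Chen, \v{S}tefankovi\v{c}, and Vigoda~\cite{BCSV}, the \emph{General Oracle} returns a sample from $\pi$. The \emph{Coordinate Oracle} takes a line $\ell$ and returns a sample from $\pi|_\ell$, or $\bot$ if $\pi(\ell)=0$.

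For balanced $\mu$ satisfying ATE, \cite{BCSV} detect KL-divergence $\eps$ with $\widetilde O(n/\eps)$ calls. They also prove NP-hardness for antiferromagnetic Ising models in the regime where ATE fails, and they describe ATE as sufficient ``and essentially also necessary'' for efficient testing. The tester of~\cite{GHKO} handles mixtures of $k$ ATE distributions at an additional cost of about $\sqrt k/\eps$. Both testers are \emph{anchored}: they query only lines through points returned by the General Oracle.

\subsection{Beyond Mixtures and Our Results}
These results give sufficient conditions. We ask what the right conditions are. Our first answer is that for Glauber dynamics and for anchored testers, mixtures are the only examples.

\begin{definition}
We call $\mu$ a \emph{$(k,c^*,\eps)$-mixture} if $\mu=\sum_{a=0}^k\rho(a)\mu_a$, where $\mu_1,\dots,\mu_k$ satisfy $c^*$-ATE, $\mu_0$ is arbitrary, and $\rho(0)\le\eps$.
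\end{definition}

\begin{theorem}\label{thm:mix}
Let $\mu$ be any distribution on $\Sigma^n$, and let $0<\eps\le1/10$.
\begin{enumerate}
\item If $\mu$ is a $(k,c^*,\eps)$-mixture, then $\E\,\TV(\widehat\mu_mP_t,\mu)\le3\eps$ for $m\ge k/\eps^2$ and $t\ge c^*h/\eps^2$. Also, $\mu$ has an anchored $3\eps$-tester making $O(\sqrt k/\eps^2)+\sqrt q\cdot\poly(c^*n/\eps)$ calls.
\item If $\E\,\TV(\widehat\mu_mP_t,\mu)\le\eps$ for some $t\ge1$, then $\mu$ is an $(m,c^*,2\eps)$-mixture with $c^*=\widetilde O(h^4t^2/\eps^2)$.
\item If $\mu$ has an anchored $\eps$-tester making $s$ calls, then $\mu$ is a $(5s^2,c^*,\eps)$-mixture with $c^*=\widetilde O(h^4s^4)$.
\end{enumerate}
\end{theorem}

Thus, for a family of distributions over a fixed alphabet, the three properties are equivalent when all parameters are bounded by $\poly(n/\eps)$. The converses lose a polynomial in $c^*$. They do recover the right number of components: linear in the amount of data for sampling, and quadratic in the number of calls for testing.

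The oracle model does not require a tester to be anchored. Our main result is that once a tester may leave its samples, ATE and mixture structure become unnecessary.

\begin{theorem}\label{thm:main}
Let $\mu$ be any $\eta$-balanced distribution on $\Sigma^n$, and let $0<\eps\le1/2$. There is an $\eps$-tester for $\mu$ that makes
\[
O\!\left(\frac{n^2}{\eta\,\eps^2}\right)\text{ Coordinate Oracle calls}\qquad\text{and}\qquad O\!\left(\frac{\log^2(1/\eps)}{\eps}\right)\text{ General Oracle calls.}
\]
Distinguishing $\pi=\mu$ from $\KL(\pi\|\mu)\ge\eps$ takes $\widetilde O(n^2/(\eta\eps))$ calls in total. Neither tester needs a description of $\mu$: the same numbers of calls to the two oracles for $\mu$ suffice. Both run in time polynomial in $n$ and the number of calls.
\end{theorem}

Here $\widetilde O$ hides logarithms of $n$, $1/\eps$, and $1/\eta$. To our knowledge, no subexponential bound for general balanced $\mu$ was known in this model. Since $\mu$ may itself be unknown, the theorem also gives an equivalence tester.

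\begin{corollary}
Identity-testing takes polynomial time for every family of $1/\poly(n)$-balanced distributions whose line conditionals can be computed, and which can be approximately sampled, in polynomial time.
\end{corollary}

Indeed, replacing the samples from $\mu$ by sufficiently accurate approximate samples changes the acceptance probability by at most $0.01$. The corollary covers the zero-field ferromagnetic Ising model on all bounded-degree graphs at every fixed positive temperature, using the sampler of~\cite{JS,RW}. Theorem~\ref{thm:main} also locates the NP-hardness in~\cite{BCSV}: it disappears once the tester is handed $\widetilde O(1/\eps)$ samples from $\mu$.

The bound is optimal, already for mixtures of product distributions.

\begin{theorem}\label{thm:lower}
Let $n$ be large, $\eta\le1/50$, and $\eps\le1/8$, and let $k$ be a power of two with $2\le k\le2^{n/20}$. There is an $\eta$-balanced uniform mixture of $k$ product distributions on $\{0,1\}^n$ for which every $\eps$-tester makes $\Omega(\sqrt k/\eps^2)$ General Oracle calls or $\Omega(n^2/(\eta\eps^2))$ Coordinate Oracle calls.
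\end{theorem}

For $2^{-n/50}\le\eta\le1/50$ we may take $k\ge n^4/\eta^2$. The worst-case complexity over $\eta$-balanced distributions on the hypercube is therefore $\Theta(n^2/(\eta\eps^2))$. By Pinsker's inequality, the KL bound is optimal up to logarithms. For constant $\eta$, the $\sqrt k$ term of~\cite{GHKO} is necessary up to $k\approx n^4$ and can be avoided beyond that.

Finally we drop balance. A \emph{weighted path} is a sequence $z_0,\dots,z_L$ in the support of $\mu$, in which $z_{j-1}\ne z_j$ lie on a line $\ell_j$, together with weights
\begin{equation}\label{eq:weights}
w_j\ge\sqrt{\frac1{\mu(z_{j-1}\mid\ell_j)}+\frac1{\mu(z_j\mid\ell_j)}}.
\end{equation}
Let $d_\mu(x,y)\in[0,\infty]$ be the least total weight of a path from $x$ to $y$. Let $K_\eps(R)$ be the least number of subsets of the support, each of $d_\mu$-diameter at most $R$, that together have mass at least $1-\eps$. Put
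\[
\kappa_\eps(\mu)=\inf_{R\ge0}\Big(R^2+\sqrt{K_\eps(R)}\Big).
\]

\begin{theorem}\label{thm:all}
For every $\mu$ on $\Sigma^n$ and $0<\eps<1/10$, the least number $T$ of oracle calls made by an $\eps$-tester for $\mu$ satisfies
\[
\Omega\!\left(\frac{\eps^2\,\kappa_{10\eps}(\mu)}{q\log^2(q^n/\eps)}\right)\le T\le O\!\left(\frac{\kappa_{\eps/4}(\mu)}{\eps^2}\right).
\]
\end{theorem}

So anchored testers need $\mu$ to consist of few rapidly mixing pieces, while general testers need only few pieces of small diameter. Hard constraints are allowed. For example, the hard-core model with fugacity $\lambda$ has diameter at most $n(1+\lambda)/\sqrt\lambda$ on any graph: first delete vertices, then add vertices. It can thus be tested with $O_\lambda(n^2/\eps^2)$ calls. Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:all} concerns only the number of calls.

\subsection{Related Work in Sampling}
Guarantees for data-based initialization were proved by Koehler and Vuong~\cite{KV}, by Koehler, Lee, and Vuong~\cite{KLV} under a higher-order spectral gap, and by Huang, Mohanty, Rajaraman, and Wu~\cite{HMRW} under weak Poincar\'e inequalities. Part~1 of Theorem~\ref{thm:mix} is a variant of these results and of~\cite{GHKO}. It tolerates an arbitrary remainder, at the price of a longer run. Its proof uses the local stationarity argument of Liu, Mohanty, Raghavendra, Rajaraman, and Wu~\cite{LMRRW}.

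The new content of Theorem~\ref{thm:mix} is in parts~2 and~3. These use recursive expander decomposition, as in Kannan, Vempala, and Vetta~\cite{KVV}. Oveis Gharan and Trevisan~\cite{OGT} obtain partitions into expanders from a higher-order spectral gap. We assume only that an algorithm succeeds.

\subsection{Related Work in Testing}
Polynomial bounds without mixing assumptions were known for stronger oracles, namely subcube conditioning~\cite{BC,BCSV} and conditioning on arbitrary pairs of points~\cite{CRS,Nar}. The subcube bound of~\cite{BCSV} for balanced distributions is nearly linear in $n$, so Theorem~\ref{thm:lower} separates the two models quadratically.

Our tester combines several existing ideas. Comparing a sample from $\pi$ with a sample from $\mu$ comes from pair-conditional testing~\cite{CRS,CM}. That single-site conditionals determine ratios of probabilities along a path is Brook's lemma~\cite{Brook}. We estimate these ratios by inverse binomial sampling~\cite{DeGroot,OAM}, and we divide the work among scales by Levin's method (see~\cite{Gol}). Our lower bounds use Paninski's random signs~\cite{Pan}, smoothed so that no single line reveals much. The proof of Theorem~\ref{thm:all} also uses ball growing~\cite{Awe}.

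\section{Decomposing a Distribution}

\subsection{Variance and Entropy}
The variance analogue of $\calL_\mu$ is
\[
\calD_\mu[g]=\sum_\ell\mu(\ell)\,\Var_{\mu|_\ell}[g]=\sum_\ell\min_{b\in\mathbb R}\sum_{x\in\ell}\mu(x)(g(x)-b)^2.
\]
The second expression shows that $\calD_\mu\ge\sum_a\rho(a)\calD_{\mu_a}$ whenever $\mu=\sum_a\rho(a)\mu_a$. Applying $c^*$-ATE to $1+\delta g$ and letting $\delta\to0$ gives $\Var_\mu[g]\le c^*\calD_\mu[g]$. We use three standard facts.

\begin{fact}[\cite{SJ}]\label{fact:cheeger}
If a reversible chain has stationary flow at least $\Phi\,\nu(A)$ out of every set $A$ of stationary mass $\nu(A)\le1/2$, then its spectral gap is at least $\Phi^2/2$.
\end{fact}

\begin{fact}\label{fact:ent}
If $\nu_*$ is the least positive probability of $\nu$, then for $f\ge0$,
\[
\Var_\nu[\sqrt f]\le\Ent_\nu[f]\le(2+\log(1/\nu_*))\Var_\nu[\sqrt f].
\]
\end{fact}
The upper bound follows from~\cite[Theorem A.1]{DS}. For the lower bound, normalize $\E f=1$. Then $f\log f\ge2(f-\sqrt f)$ gives $\Ent[f]\ge2(1-\E\sqrt f)\ge1-(\E\sqrt f)^2$.

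\begin{fact}[\cite{VV}]\label{fact:iid}
Identity to a known distribution on $d$ points can be tested at total variation distance $\eps$, with error probability $\beta\le1/3$, from $O(\sqrt d\,\eps^{-2}\log(1/\beta))$ independent samples.
\end{fact}

\subsection{The Decomposition}
Given a partition $(S_a)$ of the support of $\mu$, and a distribution $\nu$ on that support, define
\[
\leak(\nu)=\sum_\ell\sum_a\nu(\ell\cap S_a)\big(1-\nu(S_a\mid\ell)\big)=\sum_\ell\Big(\nu(\ell)-\sum_a\frac{\nu(\ell\cap S_a)^2}{\nu(\ell)}\Big).
\]
This is the rate at which stationary Glauber dynamics for $\nu$ jumps between parts. It is concave in $\nu$, since $(u,v)\mapsto u^2/v$ is convex.

\begin{lemma}\label{lem:decomp}
For every $\mu$ and $0<b\le1$, there is a partition with $\leak(\mu)\le b$ such that each $\mu|_{S_a}$ satisfies $c^*$-ATE with $c^*=O(h^4b^{-2}\log(2/b))$.
\end{lemma}

The partition may have exponentially many parts. We will show that a successful algorithm forces a few of them to carry almost all the mass.

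In the other direction, let $\mu$ be a $(k,c^*,\eps)$-mixture. Following~\cite{GHKO}, let $\rho_\pi$ be the law of the following label. Draw $x\sim\pi$, and output $a$ with probability $\rho(a)\mu_a(x)/\mu(x)$. If $\mu(x)=0$, output $0$.

\begin{lemma}\label{lem:global}
For any $\pi$, with $f=\pi/\mu$ on the support of $\mu$,
\[
\TV(\pi,\mu)\le\sqrt{2c^*\calD_\mu[\sqrt f]}+\TV(\rho_\pi,\rho)+\eps.
\]
\end{lemma}
Both lemmas are proved in Appendix~\ref{sec:deferred}.

\section{Sampling from Data-Based Initializations}
We prove the sampling statements of Theorem~\ref{thm:mix}.

\begin{proof}[Proof of Theorem~\ref{thm:mix}, part 1 (sampling)]
Let $\nu_u=\widehat\mu_mP_u$ and $f_u=\nu_u/\mu$. The inequality $(v-w)\log(v/w)\ge4(\sqrt v-\sqrt w)^2$ gives, for $u>0$,
\[
-\frac{d}{du}\KL(\nu_u\|\mu)=\sum_\ell\mu(\ell)\,\mathbf{Cov}_{\mu|_\ell}[f_u,\log f_u]\ge4\calD_\mu[\sqrt{f_u}].
\]
By convexity, $\E\,\KL(\nu_0\|\mu)$ is at most the entropy of $\mu$, which is at most $h$. Hence some fixed $u\le t$ has $\E\,\calD_\mu[\sqrt{f_u}]\le h/(4t)$.

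By stationarity, $\rho_{\nu_u}$ is an average of $m$ independent probability vectors with mean $\rho$. Its coordinate $a$ therefore has variance at most $\rho(a)/m$, and so $\E\,\TV(\rho_{\nu_u},\rho)\le\frac12\sqrt{(k+1)/m}$. Distance to $\mu$ does not increase with time, so Lemma~\ref{lem:global} yields
\[
\E\,\TV(\nu_t,\mu)\le\sqrt{\frac{c^*h}{2t}}+\frac12\sqrt{\frac{k+1}m}+\eps\le3\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}, part 2]
Apply Lemma~\ref{lem:decomp} with $b=\eps/t$. Let $U$ be the union of the at most $m$ parts that contain a data point. Averaged over the data, the chain started at $\widehat\mu_m$ is stationary. It therefore leaves its initial part before time $t$ with probability at most $bt=\eps$, and so $\E[\widehat\mu_mP_t(U)]\ge1-\eps$.

The hypothesis now gives $\E\,\mu(U)\ge1-2\eps$. Thus some $m$ or fewer parts have total mass at least $1-2\eps$. Take these as the components and the rest as the remainder.
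\end{proof}

\section{Identity-Testing with Coordinate Conditional Sampling}

\paragraph{Proof Overview.} For $x,y$ in the support of $\mu$ with $\pi(x)>0$, define
\[
\Delta(x,y)=\log\frac{\pi(x)}{\pi(y)}-\log\frac{\mu(x)}{\mu(y)}\in(-\infty,\infty].
\]
This vanishes when $\pi=\mu$. When $\pi$ is far from $\mu$, it is noticeably positive for a random pair $x\sim\pi$, $y\sim\mu$. The two points may lie in modes separated by a barrier that Glauber dynamics never crosses. The tester, however, can query every line on a path between them, however unlikely these lines are, and $\Delta$ telescopes along the path. We estimate each term without bias, so errors add only in variance.

The next two lemmas make this precise, and are proved in Section~\ref{sec:lemmas}. Write $u_+=\max(u,0)$.

\begin{lemma}\label{lem:pairs}
Let $\mu$ have full support on a finite set, and let $x\sim\pi$ and $y\sim\mu$ be independent. Then $\TV(\pi,\mu)\le\E\min(1,\Delta_+)$. If $M\ge1+\log(1/\min_z\mu(z))$, then
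\[
\KL(\pi\|\mu)\le\E\,\psi(\Delta),\qquad\text{where}\quad\psi(u)=\min(1,u_+)\min(M,u_+).
\]
\end{lemma}

\begin{lemma}\label{lem:compare}
Suppose $\pi(x)>0$ and we are given a weighted path from $x$ to $y$. Put $D=\sum_jw_j$ and $W=\sum_jw_j^2$. For $\delta>0$ and $\beta\le1/2$, there is a procedure $\textsc{Compare}(x,y,\delta,\beta)$ that makes $O((D^2/\delta^2+W)\log(1/\beta))$ calls to the Coordinate Oracles for $\pi$ and $\mu$, with these guarantees:
\begin{enumerate}
\item If $\pi=\mu$, it accepts with probability at least $1-\beta$.
\item If $\Delta(x,y)\ge\delta$, it rejects with probability at least $1-\beta$.
\end{enumerate}
\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1:} $\textsc{Path-Test}(\gamma)$.

\smallskip
\textbf{Input:} Oracle access to $\pi$ and $\mu$; disjoint cells $S_1,\dots,S_k$ in the support of $\mu$; and, for any two points of a cell, a weighted path of total weight at most $D$.

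\smallskip
For each $j\ge0$ with $\delta_j:=2^{j-1}\gamma\le1$, repeat the following $N_j:=2^{j+3}(j+1)^2$ times:
\begin{enumerate}
\item Draw $x\sim\pi$. If $x$ lies in no cell, go to the next repetition.
\item Draw $y\sim\mu|_{S_a}$, where $S_a$ is the cell containing $x$.
\item Reject if $\textsc{Compare}(x,y,\delta_j,\beta_j)$ rejects, where $\beta_j=1/(100N_j(j+1)^2)$.
\end{enumerate}
Accept if no repetition rejected.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:pathtest}
For $0<\gamma\le1/2$, Algorithm 1 draws $O(\gamma^{-1}\log^2(1/\gamma))$ samples and makes $O(D^2/\gamma^2)$ Coordinate Oracle calls. With probability at least $0.9$, it accepts if $\pi=\mu$, and it rejects if
\begin{equation}\label{eq:within}
\sum_{a=1}^k\pi(S_a)\,\TV(\pi|_{S_a},\mu|_{S_a})\ge\gamma.
\end{equation}
\end{lemma}
\begin{proof}
The number of repetitions is $\sum_jN_j=O(\gamma^{-1}\log^2(1/\gamma))$. Since $W\le D^2$, $\delta_j\le1$, and $\log(1/\beta_j)=O(j+1)$, the number of Coordinate Oracle calls is
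\[
O\Big(\sum_jN_j\frac{D^2}{\delta_j^2}(j+1)\Big)=O\Big(\frac{D^2}{\gamma^2}\sum_j\frac{(j+1)^3}{2^j}\Big)=O(D^2/\gamma^2).
\]
All calls to \textsc{Compare} meet their guarantees except with probability $\sum_jN_j\beta_j<0.02$. This settles the case $\pi=\mu$.

Now assume~\eqref{eq:within}. In one repetition let $Z=\min(1,\Delta_+)$, with $Z=0$ if $x$ lies in no cell. Conditioning both distributions on a cell does not change $\Delta$, so Lemma~\ref{lem:pairs} gives $\E Z\ge\gamma$. Pointwise, $Z\le\delta_0+\sum_j\delta_j\mathbf 1[Z\ge\delta_j]$, and hence $\sum_j2^j\Pr[Z\ge\delta_j]\ge1$.

Because $\sum_j1/(2(j+1)^2)<1$, some $j$ has
\[
\Pr[Z\ge\delta_j]\ge\frac1{2^{j+1}(j+1)^2}=\frac4{N_j}.
\]
Round $j$ then meets a pair with $\Delta\ge\delta_j$, except with probability $e^{-4}<0.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the single cell $\Sigma^n$. Join $x$ to $y$ by changing their differing coordinates in order, with all weights equal to $\sqrt{2/\eta}$. These paths require no knowledge of $\mu$ beyond $\eta$, and they have $D^2\le2n^2/\eta$ and $W\le2n/\eta$. Lemma~\ref{lem:pathtest} with $\gamma=\eps$ gives the first claim.

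For KL-divergence, each $\mu(x_i\mid x_1,\dots,x_{i-1})$ is an average of line conditionals. Hence $\mu(x)\ge\eta^n$, and we may take $M=1+n\log(1/\eta)$. Use the scales $\delta_j=2^j\sqrt{\eps/2}$ that are at most $M$, and let $J$ be their number.

We have $\psi(u)\le\eps/2$ for $u<\delta_0$. For larger $u$, we have $\psi(u)\le\psi(2\delta_j)\le4\psi(\delta_j)$, where $\delta_j$ is the largest scale not exceeding $u$. So if $\KL(\pi\|\mu)\ge\eps$, Lemma~\ref{lem:pairs} shows that some $j$ has
\[
\Pr[\Delta\ge\delta_j]\ge\frac{\eps}{8J\psi(\delta_j)}.
\]
Run Algorithm 1 with these scales, with $N_j=\lceil32J\psi(\delta_j)/\eps\rceil$, and with every $\beta_j$ equal to $1/(100\sum_iN_i)$. Correctness follows as before. Since $\eps/2\le\psi(\delta_j)\le\min(\delta_j^2,M)$, scale $j$ costs
\[
\widetilde O\left(\frac{\psi(\delta_j)}{\eps}\Big(\frac{n^2}{\eta\delta_j^2}+\frac n\eta\Big)\right)=\widetilde O\left(\frac{n^2+nM}{\eta\eps}\right)=\widetilde O\left(\frac{n^2}{\eta\eps}\right).
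\]
There are only logarithmically many scales.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
Fix $R$. Take $k=K_{\eps/4}(R)$ disjoint cells of diameter at most $R$ whose complement $S_0$ has $\mu(S_0)\le\eps/4$. Use Fact~\ref{fact:iid} to test the vector $(\pi(S_a))_{a=0}^k$ against $(\mu(S_a))_{a=0}^k$ at distance $\eps/4$, with error probability $0.1$. Then run $\textsc{Path-Test}(\eps/4)$. The total cost is $O((\sqrt k+R^2)/\eps^2)$, and $\pi=\mu$ passes with probability at least $0.8$.

Suppose $\TV(\pi,\mu)\ge\eps$ but the two vectors are within $\eps/4$. Then $\pi(S_0)\le\eps/2$, and the triangle inequality gives
\[
\eps\le\frac\eps4+\pi(S_0)+\sum_{a=1}^k\pi(S_a)\,\TV(\pi|_{S_a},\mu|_{S_a}).
\]
So~\eqref{eq:within} holds with $\gamma=\eps/4$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:pairs} and~\ref{lem:compare}}\label{sec:lemmas}

\subsubsection{Random Pairs Witness Distance}
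\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Let $A=\{z:\pi(z)>\mu(z)\}$. Then
\[
\TV(\pi,\mu)=\pi(A)\mu(A^c)-\mu(A)\pi(A^c)=\sum_{x\in A,\,y\notin A}\pi(x)\mu(y)\big(1-e^{-\Delta(x,y)}\big).
\]
Each $\Delta$ here is positive, and $1-e^{-\Delta}\le\min(1,\Delta)$. This proves the first claim.

For the second, let $f=\pi/\mu$ and $g=\max(\log f,-1)$. We have $f\log f-f+1\le(f-1)g$ pointwise. When $f\ge1/e$ this is $\log f\le f-1$, and otherwise it is $f\log f\le0$. Therefore
\[
\KL(\pi\|\mu)\le\E_\pi g-\E_\mu g=\sum_{x,y}\pi(x)\mu(y)(g(x)-g(y)).
\]
Grouping $(x,y)$ with $(y,x)$, the last sum equals
\[
\sum_{f(x)>f(y)}\pi(x)\mu(y)\big(1-e^{-\Delta(x,y)}\big)(g(x)-g(y)).
\]
In each term, $g(x)-g(y)\le\min(M,\Delta(x,y))$.
\end{proof}

\subsubsection{Estimating Ratios Along a Path}
\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $z\in\ell$ have $p=\pi(z\mid\ell)>0$. Query $\ell$ until $z$ appears. If $G$ is the number of earlier answers, set $H(z,\ell)=\sum_{r=1}^G1/r$. The expected cost is $1/p$. With $v=1-p$ we have $\Pr[G\ge r]=v^r$, so
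\[
\E H=\sum_{r\ge1}\frac{v^r}r=-\log p,\qquad
\E H^2=\sum_{r,r'\ge1}\frac{v^{\max(r,r')}}{rr'}=\sum_{r\ge1}\frac{v^r}{r^2}+\log^2p.
\]
The last equality uses $\log^2(1-v)=2\sum_{r'<r}v^r/(rr')$. Thus $\Var[H]\le\sum_rr^{-2}<5/3$, whatever $p$ is.

A \emph{trial} averages $r_j=\lceil1000D/(w_j\delta^2)\rceil$ independent copies of $H(z_j,\ell_j)-H(z_{j-1},\ell_j)$ for each step $j$, and sums these averages over the path. All copies of $H$ use separate queries. The trial is aborted once it has used up a budget of
\[
12\sum_jr_jw_j^2\le12(1000D^2/\delta^2+W)
\]
calls. Trials have three properties.
\begin{itemize}
\item If $\pi$ vanishes somewhere on the path, every trial aborts. Indeed, the first such point lies on a line of positive mass and is never returned.
\item Otherwise, without the budget the trial has mean $\log(\pi(x)/\pi(y))$ and variance at most $\frac{10}3\sum_j1/r_j\le\delta^2/300$. By Chebyshev's inequality, it completes with error above $\delta/5$ with probability at most $1/12$.
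\item If $\pi=\mu$, then by~\eqref{eq:weights} the expected cost without the budget is at most $\sum_jr_jw_j^2$. So the trial aborts with probability at most $1/12$.
\end{itemize}

Run $O(\log(1/\beta))$ trials. Reject if more than a third abort, and otherwise take the median of the completed trials. By Hoeffding's inequality, except with probability $\beta/4$ fewer than a third of all trials are complete and inaccurate. In that case the median, if we take one, is within $\delta/5$ of $\log(\pi(x)/\pi(y))$. When $\pi=\mu$, rejection through aborts also has probability at most $\beta/4$.

Estimate $\log(\mu(x)/\mu(y))$ in the same way from the oracle for $\mu$. Reject if the first estimate exceeds the second by more than $\delta/2$. Accurate estimates differ by at most $2\delta/5$ when $\pi=\mu$, and by at least $3\delta/5$ when $\Delta\ge\delta$.
\end{proof}

\section{Lower Bounds for Identity-Testing}
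We may assume that a tester draws all its General Oracle samples first. In the first two proofs we use the following hybrid argument. Suppose $\pi$ and $\mu$ have the same support and $\chi^2(\pi|_\ell\|\mu|_\ell)\le\alpha$ on every line. Keep the samples from $\pi$, but answer the coordinate queries from $\mu$. If the tester makes at most $Q$ such queries, its acceptance probability changes by at most
\begin{equation}\label{eq:hybrid}
\sqrt{Q\alpha/2}.
\end{equation}
This follows from $\KL\le\chi^2$, the chain rule for adaptive transcripts, and Pinsker's inequality.

\subsection{The Quadratic Bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the Gilbert--Varshamov bound, there is a binary linear code $\{c_1,\dots,c_k\}$ of length $n$ and distance at least $n/3$. Let $\mu_a$ be the law of $c_a$ with each bit flipped independently with probability $\eta$, and let $\mu=\frac1k\sum_a\mu_a$. Each line conditional of $\mu$ is a mixture of those of the $\mu_a$, so $\mu$ is $\eta$-balanced.

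Writing $|\cdot|$ for Hamming weight, let $g_a(x)$ be $2-20|x-c_a|/n$ clipped to $[0,1]$. It equals $1$ within distance $n/20$ of $c_a$, and vanishes from distance $n/10$ on. No line meets the supports of two of these functions. By linearity of the code, $\E_\mu g_a$ and $v:=\E_\mu g_a^2$ do not depend on $a$, and $v\le1/k$.

Choose independent uniform signs $\sigma_1,\sigma_3,\dots$, put $\sigma_{2j}=-\sigma_{2j-1}$, and define
\[
\pi_\sigma=u_\sigma\mu,\qquad u_\sigma=1+4\eps\sum_a\sigma_ag_a\in[1/2,3/2].
\]
This is a probability distribution. By Markov's inequality,
\[
\TV(\pi_\sigma,\mu)=2\eps\sum_a\E_\mu g_a\ge2\eps\Pr[\mathrm{Bin}(n,\eta)\le n/20]\ge2\eps(1-20\eta)\ge\eps.
\]

\emph{Coordinate queries.} Only a line $\ell$ meeting the support of some $g_a$ can have $\pi_\sigma|_\ell\ne\mu|_\ell$. Outside its free coordinate, such a line is within distance $n/10$ of $c_a$ and at distance at least $n/3-1-n/10$ from every other codeword. Put $\theta=\eta/(1-\eta)\le\min(2\eta,1/49)$. For large $n$,
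\[
\sum_{b\ne a}\frac{\mu_b(\ell)}{\mu_a(\ell)}\le k\theta^{2n/15-1}\le2\eta\cdot2^{n/20}\,49^{2-2n/15}\le\eta.
\]
So the point of $\ell$ farther from $c_a$ has conditional probability at most $2\eta$. The two values of $u_\sigma$ on $\ell$ differ by at most $80\eps/n$. Hence
\[
\chi^2(\pi_\sigma|_\ell\|\mu|_\ell)=\frac{\Var_{\mu|_\ell}[u_\sigma]}{(\E_{\mu|_\ell}u_\sigma)^2}\le8\eta(80\eps/n)^2.
\]

\emph{Samples.} For independent $\sigma,\sigma'$ we have $\E_\mu[u_\sigma u_{\sigma'}]=1+32\eps^2v\sum_{j=1}^{k/2}\tau_j$, where the $\tau_j$ are independent uniform signs. Thus
\[
1+\chi^2\big(\E_\sigma\pi_\sigma^{\otimes s}\,\big\|\,\mu^{\otimes s}\big)=\E\Big(1+32\eps^2v\sum_j\tau_j\Big)^s\le\exp(256s^2\eps^4/k).
\]

Suppose the tester draws $s\le c\sqrt k/\eps^2$ samples and makes $Q\le cn^2/(\eta\eps^2)$ coordinate queries, for a small constant $c$. First replace the Coordinate Oracle of $\pi_\sigma$ by that of $\mu$, using~\eqref{eq:hybrid}. Then replace the samples. Averaged over $\sigma$, the acceptance probability changes by less than $1/3$, a contradiction.
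\end{proof}

\begin{remark}
Take $k=2^{\lfloor n/20\rfloor}$. Except with probability $e^{-\Omega(n)}$, a sample from $\mu$ or $\pi_\sigma$ lies within distance $n/20-1$ of a codeword. Then $u_\sigma$ is constant on every line through it. So for this $\mu$, anchored testers need $2^{\Omega(n)}$ calls, while Theorem~\ref{thm:main} uses $O(n^2)$ for fixed $\eta$ and $\eps$.
\end{remark}

\subsection{Arbitrary Reference Distributions}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Suppose an $\eps$-tester makes $T\ge1$ calls. Put
\[
r=10\sqrt{qT},\qquad R=\frac{8r\log(q^n/\eps)}\eps,\qquad\tau=\min\Big(\frac\eps{20},\frac1{16000T^2}\Big).
\]
We show that $K_{10\eps}(R)\le1/\tau$. This gives $\kappa_{10\eps}\le R^2+\tau^{-1/2}=O(qT\log^2(q^n/\eps)/\eps^2)$, as required.

\emph{Separated cores.} Start with $U$ equal to the support of $\mu$. While $U$ contains a point $x$ with $\mu(x)\ge\eps q^{-n}$, let $B_j=\{y\in U:d_\mu(x,y)\le2rj\}$. Take the least $j\ge0$ with $\mu(B_{j+1})\le(1+\eps)\mu(B_j)$. Declare $B_j$ a \emph{core}, and delete $B_{j+1}$ from $U$.

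Since $(1+\eps)^j\eps q^{-n}\le1$, every core has diameter at most $4rj\le R$. Distinct cores are more than $2r$ apart. The deleted shells have total mass at most $\eps$, and so do the points left at the end.

For each core $C_a$, define $g_a(x)=(1-d_\mu(x,C_a)/r)_+$ on the support of $\mu$. These functions have disjoint supports. Call $C_a$ \emph{light} if $\mu(g_a>0)\le\tau$. At most $1/\tau$ cores are not light. It therefore suffices to show that the light cores have total mass $m_0\le8\eps$. Suppose instead that $m_0>8\eps$.

\emph{The alternatives.} Choose independent uniform signs, and put
\[
\xi=\sum_{a\text{ light}}\sigma_ag_a,\qquad\pi_\sigma=(1+\xi/2)\mu/Z_\sigma,
\]
where $Z_\sigma$ normalizes. The mass of the light cores with positive sign has mean $m_0/2$ and variance at most $\tau m_0/4$. So, except with probability $4\tau/m_0\le0.025$, each sign receives mass at least $m_0/4$.

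If $Z_\sigma\le1$, then $\pi_\sigma\ge\frac32\mu$ on the positive cores. If $Z_\sigma>1$, then $\pi_\sigma\le\frac12\mu$ on the negative cores. Either way, $\TV(\pi_\sigma,\mu)\ge m_0/8>\eps$. So the tester accepts a random $\pi_\sigma$ with probability at most $1/3+0.025$.

\emph{Coordinate queries.} The function $\xi$ is $1/r$-Lipschitz for $d_\mu$. This is clear unless $x,y$ lie in the supports of distinct $g_a,g_b$. In that case,
\[
|\xi(x)-\xi(y)|\le2-\frac{d_\mu(x,C_a)+d_\mu(y,C_b)}r\le\frac{d_\mu(x,y)}r.
\]
Let $x^*$ be a heaviest point of a line $\ell$. Each $y\in\ell$ in the support has $d_\mu(x^*,y)^2\le2/\mu(y\mid\ell)$. Since $1+\xi/2\ge1/2$,
\[
\chi^2(\pi_\sigma|_\ell\|\mu|_\ell)\le\Var_{\mu|_\ell}[\xi]\le\sum_y\mu(y\mid\ell)(\xi(y)-\xi(x^*))^2\le2q/r^2.
\]
By~\eqref{eq:hybrid}, answering from $\mu$ changes the acceptance probability by at most $0.1$.

\emph{Samples.} Generate samples from $\pi_\sigma$ by proposing $x\sim\mu$ and keeping it with probability $1/2+\xi(x)/4$. Consider the first $40T$ proposals. Except with probability $\binom{40T}2\tau\le0.05$, no two of them lie in the support of the same light $g_a$. Given such proposals, and averaging over $\sigma$, the decisions to keep them are independent fair coins.

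With fair coins, the kept points are independent samples from $\mu$. By Markov's inequality, $40T$ proposals then yield $T$ kept points except with probability $0.05$. Therefore $\TV(\E_\sigma\pi_\sigma^{\otimes T},\mu^{\otimes T})\le0.1$.

So the tester accepts a random $\pi_\sigma$ with probability at least $2/3-0.2>1/3+0.025$, a contradiction.
\end{proof}

\subsection{Anchored Testers}
\begin{proof}[Proof of Theorem~\ref{thm:mix}, part 3]
Apply Lemma~\ref{lem:decomp} with $b=1/(20s^2)$, and write $\mu_a=\mu|_{S_a}$. Let $N=5s^2$. If some $N$ or fewer parts have total mass at least $1-\eps$, we are done, so suppose not.

Draw $a_1,\dots,a_N$ independently with $\Pr[a_j=a]=\mu(S_a)$, and put $\pi=\frac1N\sum_j\mu_{a_j}$. This distribution is supported on at most $N$ parts, so always $\TV(\pi,\mu)>\eps$. Also $\E\pi=\mu$, so concavity gives $\E\,\leak(\pi)\le b$.

Consider an \emph{ideal} oracle that answers a query at a line $\ell$ through a sample $x\in S_a$ with a draw from $\mu_a|_\ell$. For $\nu\in\{\mu,\pi\}$, this answer differs from the true one by $1-\nu(S_a\mid\ell)$ in total variation. Summed over all $n$ lines through each of the $s$ samples, these distances have expectation $s\cdot\leak(\nu)$. This sum bounds the discrepancy at each of the at most $s$ adaptive queries. So passing to the ideal oracle changes the acceptance probability by at most $s^2b=0.05$, both under $\mu$ and on average under $\pi$.

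With the ideal oracle, the acceptance probability is a fixed function of the samples. A sample from $\pi$ picks a uniform $j\in[N]$ and then draws from $\mu_{a_j}$. The $s$ indices are distinct except with probability $s^2/(2N)=0.1$. Given this, and averaging over the $a_j$, the samples are independent with law $\mu$. Hence the acceptance probabilities under $\mu$ and under a random $\pi$ differ by at most $0.2<1/3$, a contradiction.
\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of Lemma~\ref{lem:decomp}}
\begin{proof}
Put $\phi=b/(4h)$. For disjoint sets $A,B$, let
\[
Q(A,B)=\sum_\ell\frac{\mu(A\cap\ell)\,\mu(B\cap\ell)}{\mu(\ell)}.
\]
Then $\leak(\mu)$ is the sum of $Q(S_a,S_{a'})$ over ordered pairs of distinct parts.

Begin with a singleton part for each support point of mass below $\phi q^{-n}$, and one part containing the rest. The singletons have total mass at most $\phi$, so the initial leak is at most $2n\phi$.

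While some part $S$ has a nonempty subset $A$ with $\mu(A)\le\mu(S)/2$ and $Q(A,S\setminus A)<\phi\mu(A)$, split $S$ into $A$ and $S\setminus A$. This adds at most $2\phi\mu(A)$ to the leak. A point $x$ belongs to the lighter side $A$ at most $\log_2(1/\mu(x))$ times. So at the end,
\[
\leak(\mu)\le2n\phi+2\phi\sum_x\mu(x)\log_2\frac1{\mu(x)}\le4h\phi=b.
\]

Point masses satisfy ATE trivially. Let $S$ be a final part with at least two points, and put $\nu=\mu|_S$, so that $\nu_*\ge\phi q^{-n}$. Consider the discrete-time chain that resamples a uniformly random coordinate according to $\nu$. Its Dirichlet form is $\calD_\nu/n$. Its flow between distinct $x,y\in S$ on a line $\ell$ is
\[
\frac{\mu(x)\mu(y)}{n\,\mu(S)\,\mu(\ell\cap S)}\ge\frac{Q(\{x\},\{y\})}{n\,\mu(S)}.
\]
Since $S$ was not split, Fact~\ref{fact:cheeger} applies with $\Phi=\phi/n$, and gives $\Var_\nu[g]\le(2n/\phi^2)\calD_\nu[g]$. Now apply the upper bound of Fact~\ref{fact:ent} to $\nu$ and its lower bound on each line:
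\[
\Ent_\nu[f]\le\frac{2n}{\phi^2}\Big(2+\log\frac{q^n}\phi\Big)\calD_\nu[\sqrt f]\le\frac{2n}{\phi^2}\Big(2+\log\frac{q^n}\phi\Big)\calL_\nu[f].
\]
The constant is $O(h^4b^{-2}\log(2/b))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:global}}
\begin{proof}
Discard components of weight zero. For $a\ge1$, put $f_a=\E_{\mu_a}f$, so that $\rho_\pi(a)=\rho(a)f_a$. Component $0$ and the points outside the support of $\mu$ together contribute at most $\rho_\pi(0)+\rho(0)$ to $\|\pi-\mu\|_1$. Hence
\begin{align*}
2\TV(\pi,\mu)&\le\rho_\pi(0)+\rho(0)+\sum_{a\ge1}\rho(a)\big(|f_a-1|+\E_{\mu_a}|f-f_a|\big)\\
&\le2\eps+2\TV(\rho_\pi,\rho)+\sum_{a\ge1}\rho(a)\E_{\mu_a}|f-f_a|.
\end{align*}
For independent $x,x'\sim\mu_a$, factoring a difference of squares and applying Cauchy--Schwarz gives
\[
\E_{\mu_a}|f-f_a|\le\E|f(x)-f(x')|\le\sqrt{2\Var_{\mu_a}[\sqrt f]}\cdot2\sqrt{f_a}.
\]
We also have $\sum_{a\ge1}\rho(a)f_a\le1$ and
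\[
\sum_{a\ge1}\rho(a)\Var_{\mu_a}[\sqrt f]\le c^*\sum_{a\ge1}\rho(a)\calD_{\mu_a}[\sqrt f]\le c^*\calD_\mu[\sqrt f].
\]
A second use of Cauchy--Schwarz gives $\sum_{a\ge1}\rho(a)\E_{\mu_a}|f-f_a|\le2\sqrt{2c^*\calD_\mu[\sqrt f]}$.
\end{proof}

\subsection{The Anchored Tester in Theorem~\ref{thm:mix}}
\begin{proof}
We follow the two-step design of~\cite{GHKO}. First, test $\rho_\pi$ against $\rho$ at distance $\eps$, with error probability $0.1$, using Fact~\ref{fact:iid}.

Second, put $\gamma=\eps^2/(4c^*n)$ and draw $N=\lceil6/\gamma\rceil$ lines $\ell(x,i)$, with $x\sim\pi$ and $i$ uniform. Reject if one of them has $\mu(\ell)=0$. Otherwise test $\pi|_\ell$ against $\mu|_\ell$ on each, at distance $\gamma/2$ and with error probability $1/(20N)$.

This takes $O(\sqrt k/\eps^2+\sqrt q\,\gamma^{-3}\log(1/\gamma))$ calls. It accepts $\pi=\mu$ with probability at least $0.85$.

Suppose $\TV(\pi,\mu)\ge3\eps$ but $\TV(\rho_\pi,\rho)<\eps$. Lemma~\ref{lem:global} gives $\calD_\mu[\sqrt f]\ge\eps^2/(2c^*)$. Lines with $\pi(\ell)=0$ contribute nothing to $\calD_\mu[\sqrt f]$. On any other line with $\mu(\ell)>0$, comparing $\sqrt f$ with the constant $\sqrt{\pi(\ell)/\mu(\ell)}$ gives
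\[
\mu(\ell)\Var_{\mu|_\ell}[\sqrt f]\le\pi(\ell)\sum_{z\in\ell}\big(\sqrt{\pi(z\mid\ell)}-\sqrt{\mu(z\mid\ell)}\big)^2\le2\pi(\ell)\,\TV(\pi|_\ell,\mu|_\ell).
\]
So the two conditionals on a random line have expected distance at least $\gamma$, where we count the distance as $1$ if $\mu(\ell)=0$. The distance is therefore at least $\gamma/2$ with probability at least $\gamma/2$. The second step meets such a line except with probability $e^{-3}$, and so it rejects with probability at least $0.9$.
\end{proof}

\end{document}
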